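\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title[The first Neumann eigenvalue in projective spaces]{A shape optimization problem for the first Neumann eigenvalue in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every compact rank one symmetric space, we prove that geodesic balls maximize the first nonzero Neumann eigenvalue among domains of given volume lying in a ball of half the injectivity radius. In all but twelve projective spaces, we replace the assumption on the position of the domain by the corresponding bound on its volume. The radius in this bound is asymptotically sharp, and the replacement is impossible in the real projective plane.
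\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $m\ge 2$. By a domain we mean a bounded connected open set $\Omega\subset M$ with nonempty Lipschitz boundary, and $|\Omega|$ is its volume. Let $\mu_1(\Omega)$ be the lowest nonzero eigenvalue of the Neumann problem
\begin{equation*}
\left\{
\begin{array}{rcll}
\Delta u+\mu u&=&0&\text{in }\Omega,\\
\partial u/\partial\eta&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation*}
where $\eta$ is the exterior unit normal. We ask which domain of a prescribed volume has the largest $\mu_1$.

In Euclidean space the answer is the ball. Szeg\H{o} \cite{Sz} proved this for simply connected plane domains, and Weinberger \cite{We} proved it in general. It remains true in hyperbolic space \cite{Ch,AB} and, by the work of Aithal and Santhanam \cite{AS}, in all noncompact rank one symmetric spaces. The two-point homogeneous spaces that remain are the compact rank one symmetric spaces (CROSSs). These are the spheres and the projective spaces $\K P^n$, $n\ge2$, where $\K=\R,\mathbb C,\mathbb H,\mathbb O$, and $n=2$ if $\K=\mathbb O$. We write $k=\dim_\R\K$, so that $m=kn$, and $\inj(M)$ for the injectivity radius.

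On the sphere, Chavel \cite{Ch} treated domains in a ball of radius $\inj(M)/4$. In 1995, Ashbaugh and Benguria \cite{AB} reached the hemisphere, whose radius is $\inj(M)/2$. Bucur, Martinet and Nahon \cite{BMN} and Langford and Laugesen \cite{LL} asked whether it is enough that the volume be at most that of a hemisphere. This was recently confirmed by Yan and Li \cite{YL}, and for $\mathbb S^2$ also by Ji \cite{Ji}. Some restriction is needed: large caps in $\mathbb S^2$ are not maximizers \cite{BLMN}, although they are maximizers among simply connected domains \cite{PS}.

Much less is known in projective spaces. In 1996, Aithal and Santhanam \cite{AS} proved the inequality for domains in a ball of radius $\inj(M)/4$. The later refinements of Meng and Wang \cite{MW} and of Meng \cite{Me} keep this assumption. Seo \cite{Se} reached the radius $\inj(M)/2$ for a Steklov--Dirichlet problem on domains bounded by two spheres, and pointed out that the analogue of the Ashbaugh--Benguria theorem was unknown for CROSSs. This radius is the natural one, because the ball of radius $\inj(M)/2$ has the same first nonzero eigenvalue as $M$ itself.

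Our first theorem settles that problem.

\begin{theorem}\label{main1}
Let $M$ be a CROSS, and let $\Omega$ be a domain contained in a geodesic ball of radius $\inj(M)/2$. If $B$ is a geodesic ball with $|B|=|\Omega|$, then
\[
\mu_1(\Omega)\le\mu_1(B),
\]
with equality if and only if $\Omega$ is a geodesic ball.
\end{theorem}

The new cases are $\K=\mathbb C,\mathbb H,\mathbb O$, since for $\R P^n$ one can lift $\Omega$ to the sphere. Our second theorem assumes nothing about the position or the topology of $\Omega$. Here $B_R$ denotes a geodesic ball of radius $R$.

\begin{theorem}\label{main2}
Let $M=\K P^n$, $n\ge2$, and suppose that one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $R\le\inj(M)/2$ and $m\ge 2k+6$;
\item $R\le\inj(M)/3$ and $m\ge3$;
\item $R\le\inj(M)/5$.
\end{enumerate}
Then every domain $\Omega\subset M$ with $|\Omega|\ge|B_R|$ satisfies
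\[
\mu_1(\Omega)\le\mu_1(B_R),
\]
with equality if and only if $\Omega$ is a geodesic ball of radius $R$.
\end{theorem}

Case (a) is the projective counterpart of the theorem of Yan and Li. It covers $\R P^n$ for $n\ge8$, $\mathbb CP^n$ for $n\ge5$ and $\mathbb HP^n$ for $n\ge4$, that is, all but twelve projective spaces. Neither of its two hypotheses can be dropped. From now on we scale $\K P^n$ so that $\inj(M)=\pi/2$.

\begin{theorem}\label{main3}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Every tube around $\K P^{n-1}\subset\K P^n$ has $\mu_1\ge 2m-1$. If $R\in(\pi/4,\pi/2)$ is fixed and $n$ is large, the tube of volume $|B_R|$ has larger $\mu_1$ than $B_R$.
\item In $\R P^2$ there are a radius $R<\pi/4$ and a domain $\Omega$ such that $|\Omega|=|B_R|$ and $\mu_1(\Omega)>\mu_1(B_R)$.
\end{enumerate}
\end{theorem}

For $m\ge2k+6$ these results describe all volumes. Up to the volume of $B_{\pi/4}$, which in $\mathbb CP^n$ is $2^{-n}|M|$, the ball is the unique maximizer. For every larger volume, the supremum of $\mu_1$ lies between $2m-1$ and $\mu_1(B_{\pi/4})=2m+2k$. For the eleven spaces with $3\le m<2k+6$, we do not decide whether Theorem \ref{main2} extends from $\inj(M)/3$ to $\inj(M)/2$.

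Section \ref{sec2} recalls the variational characterization of $\mu_1$ and the trigonometry of projective spaces.

Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec3}. As in \cite{We}, the test functions are extensions of the first eigenfunctions of a ball (Section \ref{sec31}). Weinberger's extension is constant along rays. It is singular on the cut locus, and this is the source of the radius $\inj(M)/4$ in \cite{AS}. In Section \ref{sec321} we instead bend the extension towards the center of the containing ball. The law of cosines shows that the bent map has no more energy density than is allowed.

For arbitrary domains, we first show that a domain with $\mu_1(\Omega)\ge\mu_1(B_R)$ concentrates near a point (Section \ref{sec322}). This uses the first eigenfunctions of $M$ as test functions, in the spirit of \cite{BLY}. We then let the extension vanish on the cut locus and compensate with one more, radial, test function (Section \ref{sec323}). On the sphere, an additional radial component appears in \cite{YL,Ji}, and a preliminary bound for the centroid in \cite{Ji}. Those proofs depend on a correction obtained from Poisson's equation, which we do not use. Theorem \ref{main3} is proved in Section \ref{sec4}.

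\section{Background}\label{sec2}

\subsection{The eigenvalue problem}
Write $\overline u=|\Omega|^{-1}\int_\Omega u$. The number $\mu_1(\Omega)$ is the largest constant for which
\begin{equation}\label{poincare}
\mu_1(\Omega)\Big(\int_\Omega|u|^2-|\Omega|\,|\overline u|^2\Big)\le\int_\Omega|\nabla u|^2
\qquad\text{for all }u\in H^1(\Omega).
\end{equation}
Equality for a nonconstant $u$ means that $u-\overline u$ is a first eigenfunction. Adding over components, we see that \eqref{poincare} also holds for maps into a Euclidean space.

\subsection{Projective spaces and their trigonometry}
Let $M=\K P^n$, $n\ge 2$. Its diameter is $\pi/2$, and all geodesics are closed of length $\pi$. For the facts recalled here see \cite[Chapter 3]{Be} and \cite{AS,BB,Hs,Br}.

Fix $C\in M$, let $r=r_C$ be the distance from $C$, and write points as $\exp_C(r\theta)$ with $\theta$ in the unit sphere $\mathbb S^{m-1}\subset T_CM$. Each $\theta$ lies in a $k$-dimensional subspace $\K\theta$, tangent to a projective line. The metric is
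\begin{equation}\label{metric}
dr^2+\sin^2r\cos^2r\;g_V+\sin^2r\;g_H ,
\end{equation}
where $g_V$ and $g_H$ are the parts of the round metric of $\mathbb S^{m-1}$ tangent and orthogonal to $\K\theta$. The volume density is $\omega(r)=\sin^{m-1}r\cos^{k-1}r$. We put
\[
h=\frac{\omega'}{\omega},\qquad
\Lambda=-h'=\frac{m-1}{\sin^2r}+\frac{k-1}{\cos^2r},\qquad
\cL v=-v''-hv'+\Lambda v,\qquad \lambda=2(m+k).
\]
The function $\Lambda$ decreases on $(0,\pi/4]$, and $\Lambda(\pi/4)=\lambda-4$. For $\xi\in T_CM$ we have
\begin{equation}\label{sep}
-\Delta\big(v(r)\langle\theta,\xi\rangle\big)=(\cL v)(r)\,\langle\theta,\xi\rangle .
\end{equation}
We shall also use the identity
\begin{equation}\label{moment}
(\sin^mr\cos^kr)'=\big(m-(m+k)\sin^2r\big)\,\omega .
\end{equation}

For unit vectors $e,\theta\in T_CM$, let $\varphi$ be the angle between $e$ and $\K\theta$. The law of cosines for $P=\exp_C(r\theta)$ and $O=\exp_C(se)$ reads
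\begin{equation}\label{cosines}
\cos^2|OP|=\cos^2s\cos^2r+\sin^2s\sin^2r\cos^2\varphi+\tfrac12\sin2s\sin2r\,\langle\theta,e\rangle .
\end{equation}
When the points of $M$ are represented by Hermitian projections of trace one, both sides are the inner product of the projections $O$ and $P$. In particular $\cos^2|OP|$ is smooth on $M\times M$. Define
\[
x=-\cos2r,\qquad Y=Y_C=\sin 2r\;\theta,\qquad y=\langle Y,e\rangle,\qquad N=2\sin^2r\sin^2\varphi .
\]
Then $x^2+|Y|^2=1$, and $x>0$ exactly when $r>\pi/4$. By \eqref{cosines}, the gradient of $C\mapsto\sin^2r_C(P)$ is $-Y_C(P)$. Hence $Y_C(P)$ is smooth in $(C,P)$. In this notation \eqref{cosines} becomes
\begin{equation}\label{cosines2}
\cos (2|OP|)=y\sin2s-x\cos2s-N\sin^2s .
\end{equation}

\begin{lemma}\label{gradients}
For a function $v$ of $r$ we have $|\nabla(v\theta)|^2=v'^2+\Lambda v^2$. Moreover,
\begin{gather}
|\nabla x|^2=4(1-x^2),\quad \langle\nabla x,\nabla y\rangle=-4xy,\quad |\nabla y|^2=4(1-y^2)-2N,\label{grad1}\\
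(1-x^2)\Lambda=\lambda-4-2(m-k)x,\qquad |\nabla x|^2+|\nabla Y|^2=\lambda-2(m-k)x.\label{grad2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{metric},
\[
|\nabla\langle\theta,e\rangle|^2=\frac{\cos^2\varphi-\langle\theta,e\rangle^2}{\sin^2r\cos^2r}+\frac{\sin^2\varphi}{\sin^2r}.
\]
As $e$ runs through an orthonormal basis, the two numerators add up to $k-1$ and $m-k$. This proves the first statement. The same formula gives
\[
|\nabla y|^2=4\cos^22r\,\langle\theta,e\rangle^2+4\big(\cos^2\varphi-\langle\theta,e\rangle^2\big)+4\cos^2r\sin^2\varphi=4-4y^2-2N .
\]
The other identities follow from $\partial_rx=2\sin2r$ and $\sin^2r=(1+x)/2$.
\end{proof}

\section{Main proof}\label{sec3}

Throughout this section $M=\K P^n$ with $n\ge2$, and
\[
0<R\le\pi/4,\qquad T=\sin^2R,\qquad \mu=\mu_1(B_R),\qquad \kappa=\mu-\Lambda(R).
\]
For spheres, Theorem \ref{main1} is contained in \cite{AB,YL}.

\subsection{The first eigenfunctions}\label{sec31}
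We use the following result of \cite{AS}; see also \cite{MW} and \cite[Section 2]{Me}. For $R\le\pi/4$, the eigenspace of $\mu$ consists of the functions $g(r)\langle\theta,\xi\rangle$, where
\[
\cL g=\mu g,\qquad g(0)=g'(R)=0,\qquad g'>0\text{ on }(0,R).
\]
We normalize $g(R)=1$ and set $H=g'^2+(\Lambda-\mu)g^2$. Then $H(R)=-\kappa$ and $\int_0^RH\omega\,dr=0$.

\begin{lemma}\label{ball}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\kappa\ge2/T$. In particular $\mu\ge \frac mT+\frac k{1-T}\ge\lambda$. If $R=\pi/4$, then $\mu=\lambda$.
\item $g/\sin2r$ is nonincreasing on $(0,R]$.
\item $H>-\kappa$ on $(0,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\psi=\sin r\cos^\gamma r$, differentiation gives
\begin{equation}\label{super}
\cL\psi/\psi=(m+2)\gamma+m+2k-2-(\gamma-1)(\gamma+k-1)\tan^2r .
\end{equation}
Take $\gamma=\cot^2R\ge1$. Then $\psi'(R)=0$, so $\mu\int_0^Rg\psi\omega=\int_0^Rg(\cL\psi)\omega$. On $(0,R]$ the right side of \eqref{super} is smallest at $R$, where it equals
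\[
\frac{m+1}T+\frac{k-1}{1-T}=\Lambda(R)+\frac2T .
\]
Hence $\kappa\ge 2/T$, and the other inequalities follow from $T\le1/2$. For $\gamma=1$ the right side of \eqref{super} is the constant $\lambda$, which gives the last statement.

(b) Let $\psi=\sin2r$. Since $\cL\psi=\lambda\psi$, we have $\big(\omega(g'\psi-g\psi')\big)'=(\lambda-\mu)\omega g\psi\le0$. Integrating from $0$ gives $(g/\psi)'\le0$.

(c) Let $p_1,\dots,p_{m-1}$ be the principal curvatures of the sphere of radius $r<R$. Of these, $m-k$ equal $\cot r$ and $k-1$ equal $2\cot2r$, so all are positive. They satisfy $p_i'=-p_i^2-K_i$, with $K_i=1$ and $K_i=4$ respectively. Thus $h=\sum p_i$ and $\Lambda=\sum(p_i^2+K_i)$, and
\begin{align*}
H'&=-2hg'^2+4(\Lambda-\mu)gg'+\Lambda'g^2\\
&=-2\sum p_i\big((g'-p_ig)^2+K_ig^2\big)-4\Big(\mu-\sum K_i\Big)gg' .
\end{align*}
As $\sum K_i=m+3k-4<\lambda\le\mu$, we get $H'<0$.
\end{proof}

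Both proofs end with the following form of Weinberger's comparison.

\begin{lemma}\label{compare}
Let $\Omega$ be a domain with $|\Omega|\ge|B_R|$, and let $B=B_R(C)$. Suppose that $F\in L^1(\Omega)$ satisfies, almost everywhere, $F=H\circ r_C$ on $\Omega\cap B$ and $F\le-\kappa$ on $\Omega\setminus B$. If $\int_\Omega F\ge0$, then $\Omega=B$.
\end{lemma}

\begin{proof}
We have
\[
\kappa|\Omega|\le\int_\Omega(F+\kappa)\le\int_{\Omega\cap B}(H+\kappa)=\kappa|B|-\int_{B\setminus\Omega}(H+\kappa).
\]
By Lemma \ref{ball}(a) and (c), $|\Omega|=|B|$ and $|B\setminus\Omega|=0$. So $\Omega$ and $B$ have the same closure, and a Lipschitz domain is the interior of its closure.
\end{proof}

We now extend $g$ to $[0,\pi/2]$. Write $a_+=\max(a,0)$. For $\alpha=1$ or $\alpha=3/2$, set
\begin{equation}\label{extension}
f=x_+^{\alpha}\quad\text{on }[0,\pi/2],\qquad g=\sqrt{1-f^2}\quad\text{on }[R,\pi/2].
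\end{equation}
Thus $g=1$ on $[R,\pi/4]$. For $r\ge\pi/4$ we have $g=\sqrt{\rho(x)}\,\sin2r$, where
\[
\rho=1\quad\text{if }\alpha=1,\qquad \rho=1+\frac{x^2}{1+x}\quad\text{if }\alpha=3/2 .
\]
Hence $g/\sin2r$ is continuous on $[0,\pi/2]$. The map $g\theta=(g/\sin 2r)\,Y_C$ is Lipschitz on all of $M$ and depends continuously on $C$.

\subsection{Crucial lemmas and the proofs of Theorems \ref{main1} and \ref{main2}}

\subsubsection{The proof for domains in a ball}\label{sec321}
Let $D=B_{\pi/4}(O)$ and take $\alpha=1$. For $C\in\cl(D)\setminus\{O\}$, write $O=\exp_C(se)$ with $|e|=1$ and $0<s\le\pi/4$. We define $y$ and $N$ using this $e$. By \eqref{cosines2}, $D$ is the set where
\begin{equation}\label{inD}
y\sin2s-x\cos2s>N\sin^2s .
\end{equation}

\begin{lemma}\label{key}
At every point of $D$ with $x>0$, we have $y>0$ and $Nx\le x^2+y^2$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{inD}, because $\cos2s\ge0$ and $N\ge0$. Using \eqref{inD} again,
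\[
(x^2+y^2-Nx)\sin^2s\ge(x^2+y^2)\sin^2s-xy\sin2s+x^2\cos2s=(y\sin s-x\cos s)^2 .\qedhere
\]
\end{proof}

Define a Lipschitz map $U_C:D\to T_CM$ by
\begin{equation}\label{bent}
U_C=g(r)\,\theta+\Big(\sqrt{x_+^2+y_+^2}-y_+\Big)e .
\end{equation}
For $C=O$ we omit the second term. This term vanishes where $r\le\pi/4$. Where $r>\pi/4$, Lemma \ref{key} shows that $U_C$ is obtained from $Y$ by replacing its component $y$ with $z=\sqrt{x^2+y^2}$.

\begin{proposition}\label{energy}
Almost everywhere on $D\setminus B_R(C)$ we have $|U_C|=1$ and $|\nabla U_C|^2\le\Lambda(R)$.
\end{proposition}

\begin{proof}
Where $R<r<\pi/4$, we have $U_C=\theta$ and $|\nabla U_C|^2=\Lambda(r)\le\Lambda(R)$. Where $r>\pi/4$, we have $|U_C|^2=|Y|^2+x^2=1$, and \eqref{grad1} gives
\[
|\nabla z|^2=\frac{|x\nabla x+y\nabla y|^2}{z^2}=4-4z^2-\frac{2Ny^2}{z^2},\qquad
|\nabla x|^2+|\nabla y|^2=8-4z^2-2N .
\]
Therefore, by \eqref{grad2},
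\begin{equation}\label{bentenergy}
|\nabla U_C|^2=|\nabla Y|^2-|\nabla y|^2+|\nabla z|^2=\lambda-4-2(m-k)x+\frac{2Nx^2}{z^2}.
\end{equation}
By Lemma \ref{key} the last term is at most $2x$. Since $m-k\ge1$, we obtain $|\nabla U_C|^2\le\lambda-4=\Lambda(\pi/4)\le\Lambda(R)$.
\end{proof}

\begin{proposition}\label{center}
For every domain $\Omega\subset D$ there is $C\in D$ such that $\int_\Omega U_C=0$.
\end{proposition}

\begin{proof}
The vector field $V(C)=\int_\Omega U_C\in T_CM$ is continuous on $\cl(D)\setminus\{O\}$. On $D$ we have $r<\pi/4+s$, so the second term of \eqref{bent} has length at most $x_+\le\sin2s$. Hence $V$ is also continuous at $O$.

If $C\in\partial D$, then $s=\pi/4$ and $e$ is the inner normal of $D$. In this case \eqref{inD} gives $y>0$ on all of $D$, so $\langle V(C),e\rangle>0$. By Brouwer's theorem, a continuous vector field on a closed ball which points inward along the boundary has an interior zero.
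\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Omega\subset D$ and $|\Omega|=|B_R|$, so that $R\le\pi/4$. It suffices to show that $\mu_1(\Omega)\ge\mu$ forces $\Omega$ to be a ball. Take $C$ from Proposition \ref{center} and put $F=|\nabla U_C|^2-\mu|U_C|^2$. Then $\int_\Omega F\ge0$ by \eqref{poincare}. On $\Omega\cap B_R(C)$ we have $F=H\circ r_C$. On the rest of $\Omega$, Proposition \ref{energy} gives $F\le\Lambda(R)-\mu=-\kappa$. By Lemma \ref{compare}, $\Omega=B_R(C)$.
\end{proof}

\begin{remark}
The sphere of radius $1/2$ corresponds to $k=m$ and $N=0$. Then \eqref{bentenergy} equals $\lambda-4$, so the argument also gives another proof of the theorem of Ashbaugh and Benguria.
\end{remark}

\subsubsection{Concentration near a point}\label{sec322}
Now $\Omega$ is an arbitrary domain in $M$. Define
\[
b(C)=\overline{\sin^2r_C}\in(0,1),\qquad \Theta(t)=\frac mt+\frac k{1-t}.
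\]

\begin{lemma}\label{theta}
If $C$ is a critical point of $b$, then $\mu_1(\Omega)\le\Theta(b(C))$.
\end{lemma}

\begin{proof}
At a critical point $\overline Y=0$. The map $(Y,x)$ has length one and mean $(0,2b-1)$. By \eqref{poincare} and \eqref{grad2},
\[
4b(1-b)\,\mu_1(\Omega)\le\lambda-2(m-k)(2b-1)=4\big(m(1-b)+kb\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{concentration}
If $\mu_1(\Omega)\ge\mu$, then $b(C_0)\le T$ for some $C_0\in M$.
\end{proposition}

\begin{proof}
Let $b_0=b(C_0)$ be the minimum of $b$. By \eqref{moment}, the mean of $b$ over $M$ is $m/(m+k)$, so $b_0\le m/(m+k)$. Lemmas \ref{theta} and \ref{ball}(a) give
\begin{equation}\label{chain}
\Theta(b_0)\ge\mu_1(\Omega)\ge\mu\ge\Theta(T)\ge\lambda .
\end{equation}
The function $\Theta$ is strictly convex and takes the value $\lambda$ at the two points $1/2<m/(m+k)$. Hence $b_0\le1/2$ or $b_0=m/(m+k)$. In the first case $b_0\le T$, because $\Theta$ is strictly decreasing on $(0,1/2]$.

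In the second case $b$ is constant and equality holds throughout \eqref{chain}. Thus equality holds in Lemma \ref{theta} for every $C\in M$. It follows that $\cos 2r_C$, minus its mean, is a Neumann eigenfunction of $\Omega$ for every $C$. These functions are smooth on $M$, so Green's formula shows that each has zero normal derivative almost everywhere on $\partial\Omega$. Using a countable dense set of centers and then continuity in $C$, we find a point $P\in\partial\Omega$ with normal $\eta$ at which $\partial_\eta\cos2r_C=0$ for all $C$. This is false for $C=\exp_P(\frac\pi4\eta)$.
\end{proof}

We have to pass from $C_0$ to a center adapted to $g$. Let $G(r)=\int_0^rg$, with $g$ extended by \eqref{extension}, and put
\[
\beta=\frac{\mu}{|B_R|}\int_{B_R}\big(G(R)-G(r)\big),\qquad
c_k=\begin{cases}1&\text{if }k=1,2,\\ 2&\text{if }k=4,8.\end{cases}
\]

\begin{lemma}\label{beta}
We have $\beta\le c_k/(\sin R\cos R)$.
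\end{lemma}

\begin{proof}
Since $h'=-\Lambda$, the equation $\cL g=\mu g$ says that $g'+hg+\mu G$ is constant on $(0,R]$. Its value is $h(R)+\mu G(R)$. Integrating against $\omega$, we obtain
\[
\beta=\frac{\omega(R)}{\int_0^R\omega}-h(R).
\]
Let $t_0$ be the mean of $t=\sin^2r$ over $B_R$. By \eqref{moment},
\[
\beta\sin R\cos R=1-2T+(m+k)(T-t_0).
\]
Put $j=m+2$ if $k=1$ and $j=m-k+4$ otherwise. In all cases $m+k\le c_kj$. The distribution of $t$ on $(0,T)$ has density proportional to $t^{m/2-1}(1-t)^{k/2-1}$. As $T\le1/2$, this is $t^{j/2-2}$ times a nondecreasing function. So $t_0$ is at least the mean for the density $t^{j/2-2}$, which is $T(1-2/j)$. Hence $\beta\sin R\cos R\le1-2T+2Tc_k\le c_k$.
\end{proof}

\begin{proposition}\label{smallmean}
Suppose $|\Omega|\ge|B_R|$ and $\mu_1(\Omega)\ge\mu$. Let $A=\frac12\int_0^1\sqrt\rho\,dx$. Then there is a center $C\in M$ for which $\int_\Omega g\theta=0$ and
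\[
\mu\overline f\le\frac{2A\beta}{\pi/4-R+A}.
\]
\end{proposition}

\begin{proof}
For $r\ge\pi/4$ we have $G(r)-G(\pi/4)=\frac12\int_0^x\sqrt\rho$. For both values of $\alpha$, the function $\rho\ge1$ is nondecreasing and $\sqrt\rho/x^{\alpha-1}$ is nonincreasing on $(0,1]$. Therefore $A\ge1/2$ and
\begin{equation}\label{Gbounds}
Af\le G(r)-G(\pi/4)\le Ax\qquad(r\ge\pi/4).
\end{equation}
As a function of $t=\sin^2r$, $G$ is of class $C^1$ on $[0,1]$, with derivative $g/\sin2r$. By Lemma \ref{ball}(b), this derivative is at least $1/\sin2R$ for $r\le R$. It is at most $1/\sin2R$ for $R\le r\le\pi/4$. Together with \eqref{Gbounds} and $x=2t-1$, this gives
\begin{equation}\label{tangent}
\big(G(R)-G\big)_+\ge\frac{(T-t)_+}{\sin2R},\qquad \big(G-G(R)\big)_+\le2A\,\frac{(t-T)_+}{\sin2R}.
\end{equation}

For $C\in M$, let $I_+(C)$ and $I_-(C)$ be the means over $\Omega$ of $(G(r_C)-G(R))_+$ and $(G(R)-G(r_C))_+$. Since $|\Omega|\ge|B_R|$, we have $I_-\le\beta/\mu$ everywhere. At the point $C_0$ of Proposition \ref{concentration}, the mean of $(t-T)_+$ is at most that of $(T-t)_+$. Hence $I_+(C_0)\le2A\,I_-(C_0)$ by \eqref{tangent}.

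The function $I_+-I_-=\overline{G(r_C)}-G(R)$ is $C^1$ on $M$, with gradient $-\overline{g\theta}$. Let $C$ be a minimum point. Then $\int_\Omega g\theta=0$ and
\[
I_+(C)\le I_-(C)+I_+(C_0)-I_-(C_0)\le I_-(C)+(2A-1)I_-(C_0)\le\frac{2A\beta}\mu .
\]
Finally, \eqref{Gbounds} and $f\le1$ give $(\pi/4-R+A)f\le(G-G(R))_+$. Taking means completes the proof.
\end{proof}

\subsubsection{The proof for arbitrary domains}\label{sec323}
Our test functions are the components of the Lipschitz map
\[
W=(g\theta,f):M\longrightarrow T_CM\oplus\R ,
\]
which has length one outside $B_R(C)$.

\begin{lemma}\label{threehalves}
If $\alpha=3/2$ and $m\ge2k+6$, then $|\nabla W|^2+4c_kf\le\lambda-4$ for $\pi/4<r<\pi/2$.
\end{lemma}

\begin{proof}
Here $0<x<1$. Since $g^2+f^2=1$, we have $g'^2+f'^2=f'^2/g^2=9x/\rho$. By Lemma \ref{gradients},
\[
|\nabla W|^2=\frac{9x}\rho+\big(\lambda-4-2(m-k)x\big)\rho .
\]
After multiplication by $(1+x)/x$, the claim becomes
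\begin{equation}\label{poly}
\frac{9(1+x)^2}{1+x+x^2}+4(k-1)x+4c_k\sqrt x\,(1+x)\le2(m-k)(1+x^2).
\end{equation}
First note that
\[
\frac{9x}{1+x+x^2}\le3-4x+12x^2 .
\]
Indeed, for $x\ge1/3$ the number $3$ lies between the two sides. For $x\le1/3$ the left side is at most $27/13$ and the right side is at least $8/3$. This inequality is equivalent to
\[
\frac{9(1+x)^2}{1+x+x^2}+2(1+x)^2\le14(1+x^2).
\]
We also have $2x\le1+x^2$ and $4\sqrt x\,(1+x)\le2(1+x)^2\le4(1+x^2)$. So the left side of \eqref{poly} is at most
\[
\big(12+2k+4(c_k-1)\big)(1+x^2).
\]
For $k\le2$ the coefficient is $12+2k\le2(m-k)$. For $k=4$ we have $m\ge16$, and the coefficient is $24\le2(m-k)$. The case $k=8$ does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose $|\Omega|\ge|B_R|$ and $\mu_1(\Omega)\ge\mu$. We show that $\Omega$ is a ball of radius $R$. Take $\alpha=3/2$ in case (a) and $\alpha=1$ in cases (b) and (c). Choose $C$ by Proposition \ref{smallmean}, and put
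\[
F=|\nabla W|^2-\mu|W|^2+\mu\overline f f .
\]
The mean of $W$ is $(0,\overline f)$, so $\int_\Omega F\ge0$ by \eqref{poincare}. For $r<R$ we have $F=H$. For $R<r<\pi/4$ we have $F=\Lambda(r)-\mu\le-\kappa$. By Lemma \ref{compare}, it remains to prove that
\begin{equation}\label{goal}
|\nabla W|^2+\mu\overline f f\le\Lambda(R)\qquad\text{for }\pi/4<r<\pi/2 .
\end{equation}

In case (a), Proposition \ref{smallmean} and Lemma \ref{beta} give $\mu\overline f\le2\beta\le4c_k/\sin2R$. By Lemma \ref{threehalves} and \eqref{grad2},
\[
|\nabla W|^2+\mu\overline f f\le\frac{\lambda-4}{\sin2R}\le\frac{\lambda-4+2(m-k)\cos2R}{\sin^22R}=\Lambda(R).
\]

In cases (b) and (c), we have $W=(Y,x)$ for $r>\pi/4$. The left side of \eqref{goal} is then the affine function $\lambda-2(m-k)x+\mu\overline fx$. It suffices to check the endpoints $x=0$ and $x=1$, that is,
\begin{equation}\label{ends}
\lambda\le\Lambda(R)\qquad\text{and}\qquad4k+\mu\overline f\le\Lambda(R).
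\end{equation}
Here $A=1/2$ and $R\le\pi/6$, so $\pi/4-R+A>3/4$ and
\[
\mu\overline f\le\frac43\beta\le\frac{4c_k\tan R}{3T}.
\]
In case (b) we have $3m\ge k+8$, which gives
\[
\Lambda(R)\ge\Lambda(\pi/6)=4(m-1)+\tfrac43(k-1)\ge\lambda .
\]
Also $T\le1/4$, $\tan R<3/4$ and $k+c_k\le m-1$. Hence
\[
4k+\mu\overline f\le\frac{k+c_k}T\le\frac{m-1}T\le\Lambda(R).
\]
In case (c) only $\R P^2$ is left. There $\lambda=6$, $\Lambda(R)=1/T>10$ and $\tan R<1/3$. Thus $4+\mu\overline f\le(\frac25+\frac49)/T<\Lambda(R)$, and \eqref{ends} holds again.
\end{proof}

\section{Domains with a larger eigenvalue than the ball}\label{sec4}

\subsection{Tubes around a hyperplane}
\begin{proof}[Proof of Theorem \ref{main3}\textnormal{(a)}]
The cut locus of $C$ is a copy of $\K P^{n-1}$. The tubes around it are the domains $\Omega=\{r>r_0\}$ with $0<r_0<\pi/2$, and their volumes fill $(0,|M|)$. Let $u$ be an eigenfunction for $\tau=\mu_1(\Omega)$. Let $u_0(r)$ and $u_\xi(r)$ be the means of $u$ and $u\langle\theta,\xi\rangle$ over $\theta\in\mathbb S^{m-1}$.

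Let $v$ be $u_0'$ or one of the $u_\xi$. By \eqref{sep} and $h'=-\Lambda$, we have $\cL v=\tau v$. The Neumann condition gives $v(r_0)v'(r_0)=0$. Since $\exp_C((\pi-r)\theta)=\exp_C(-r\theta)$, the smooth function $v$ vanishes at $\pi/2$. Now take $\psi=\cos r$, for which
\[
\psi'<0,\qquad \cL\psi/\psi=m+k-1+\frac{m-1}{\sin^2r}\ge2m-1 .
\]
Using $v'^2\ge\psi'\,(v^2/\psi)'$ and integrating by parts over $(r_0,\pi/2)$, we get
\[
\tau\int v^2\omega=\int(v'^2+\Lambda v^2)\omega\ge\int\frac{\cL\psi}\psi\,v^2\omega\ge(2m-1)\int v^2\omega .
\]
So $\tau\ge2m-1$ unless every such $v$ vanishes identically. In that case $u_0$ is constant, hence zero. Then on each sphere about $C$, the function $u$ is orthogonal to the spherical harmonics of degree at most one. The next eigenvalue of the round $\mathbb S^{m-1}$ is $2m$, and by \eqref{metric} the metric of these spheres is at most the round one. Hence $\tau\ge2m$.

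Now fix $R\in(\pi/4,\pi/2)$ and apply Lemma \ref{theta} to $B_R$ at its center. As $n\to\infty$, the mean of $\sin^2r$ over $B_R$ tends to $\sin^2R$. Therefore $\limsup\mu_1(B_R)/m\le1/\sin^2R<2$, and $\mu_1(B_R)<2m-1$ for large $n$.
\end{proof}

\subsection{A disk with two handles}
We attach two thin handles to a disk in $\R P^2$, each crossing the cut locus of the center. The reduction of a thin handle to an interval is classical (see \cite{An}). We include the estimate that we need.

\begin{proof}[Proof of Theorem \ref{main3}\textnormal{(b)}]
Let $\mu,\kappa,g$ belong to the disk $B=B_R(C)$, where $R\le\pi/4$. Put $\ell=\pi/2-R$ and $\nu=\sqrt{\mu-1}$. For $R=\pi/4$ we have $\mu=6$ and $\kappa=4$, and
\[
\nu\cot\nu\ell=-\sqrt5\,\tan\frac{(\sqrt5-2)\pi}4>-\frac12,\qquad \frac\kappa2(1-e^{-2\ell})>\frac32 .
\]
By continuity we can fix $R<\pi/4$ such that
\begin{equation}\label{open}
\nu\ell<\pi,\qquad\nu\cot\nu\ell>-1,\qquad E+\kappa J>0,
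\end{equation}
where $E=e^{2\ell}(\nu\cot\nu\ell-1)$ and $J=(e^{2\ell}-1)/2$.

\emph{The one-dimensional problem.} Let $a(r)=e^{|2r-\pi|}$ on $[R,\pi-R]$, so that $\int a=2J$. In terms of $\sigma=r-\pi/2\ge0$, the even and odd solutions of $(a\psi')'+\mu a\psi=0$ are
\[
e^{-\sigma}\big(\cos\nu\sigma+\nu^{-1}\sin\nu\sigma\big)\qquad\text{and}\qquad e^{-\sigma}\sin\nu\sigma .
\]
By \eqref{open} the even solution is positive on the closed interval. Hence the form $\int a(\psi'^2-\mu\psi^2)$ is coercive on $H^1_0$. Its minimum over functions with end values $p\in\R^2$ is therefore a quadratic form $Q(p)$, and it is attained by a solution of the equation. The odd solution gives $Q(1,-1)=2E$.

\emph{The domain.} Use polar coordinates $(r,\vartheta)$ with $0<r<\pi$, where $(r,\vartheta)$ and $(\pi-r,\vartheta+\pi)$ denote the same point. With $\vartheta_1=0$ and $\vartheta_2=\pi/2$, let
\[
S_i=\Big\{R\le r\le\pi-R,\ \ |\vartheta-\vartheta_i|<\frac{\varepsilon a(r)}{\sin r}\Big\},\qquad\Omega_\varepsilon=B\cup S_1\cup S_2 .
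\]
For small $\varepsilon$ this is a Lipschitz domain of area $|B|+8\varepsilon J$. The disk $B^\varepsilon$ of the same area has radius less than $\pi/4$. Put $I=\pi\int_0^Rg^2\sin r\,dr$. Differentiating the Rayleigh quotient of $g$ gives $d\mu/dR=-\pi\kappa\sin R/I$, so
\begin{equation}\label{disk}
\mu_1(B^\varepsilon)=\mu-4\varepsilon\kappa J/I+o(\varepsilon).
\end{equation}
Choose $E'$ with $-\kappa J<E'<E$, and set $\tau=\mu+4\varepsilon E'/I$. We claim that for small $\varepsilon$,
\begin{equation}\label{claim}
\int_{\Omega_\varepsilon}(|\nabla u|^2-\tau u^2)\ge0\qquad\text{whenever }u\in H^1(\Omega_\varepsilon),\ \int_Bu=0 .
\end{equation}
These functions form a subspace of codimension one. So \eqref{claim} and the max-min principle give $\mu_1(\Omega_\varepsilon)\ge\tau$, and $\tau>\mu_1(B^\varepsilon)$ by \eqref{disk}. It remains to prove \eqref{claim}. Below, $c$ and $c'$ denote positive constants independent of $\varepsilon$ and $u$.

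\emph{The estimate on a handle.} On $S_i$ write $\vartheta=\vartheta_i+\varepsilon a(r)\zeta/\sin r$ with $|\zeta|<1$. In the coordinates $(r,\zeta)$ the area element is $\varepsilon a\,dr\,d\zeta$, and
\[
|\nabla u|^2=\Big(u_r-\Big(\frac{a'}a-\cot r\Big)\zeta u_\zeta\Big)^2+\frac{u_\zeta^2}{\varepsilon^2a^2}\ge(1-\varepsilon)u_r^2+\frac c{\varepsilon^2}u_\zeta^2 .
\]
Let $\psi_i(r)$ be the mean of $u$ in $\zeta$, and let $p_i\in\R^2$ be its pair of end values. By the Poincar\'e inequality in $\zeta$, the last term absorbs $\tau(u-\psi_i)^2$ after integration. Hence
\begin{equation}\label{handle}
\int_{S_i}(|\nabla u|^2-\tau u^2)\ge2\varepsilon\int a\big((1-\varepsilon)\psi_i'^2-\tau\psi_i^2\big)\ge2\varepsilon\big(Q(p_i)-c'\varepsilon|p_i|^2\big).
\end{equation}
For the second inequality, split $\psi_i$ into the solution with end values $p_i$ and an element of $H^1_0$, and use coercivity.

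\emph{The estimate on the disk.} On $B$ write $u=g(r)(\xi_1\cos\vartheta+\xi_2\sin\vartheta)+w$, where $w$ is orthogonal to the constants and to the first eigenspace. Let $\|w\|$ be its $H^1(B)$ norm. Then
\begin{equation}\label{diskpart}
\int_B(|\nabla u|^2-\tau u^2)\ge-4\varepsilon E'|\xi|^2+c\|w\|^2 .
\end{equation}
The entries of $p_i$ are the means of $u$ over two opposite arcs of $\partial B$, of length comparable to $\varepsilon$. The trace embedding $H^1(B)\to L^4(\partial B)$ gives
\[
|p_i-(\xi_i,-\xi_i)|\le c'\big(\varepsilon|\xi|+\varepsilon^{-1/4}\|w\|\big).
\]
By \eqref{handle} and Young's inequality, the two handles together contribute at least
\[
4\varepsilon E|\xi|^2-c'\big(\varepsilon^{5/4}|\xi|^2+\varepsilon^{1/4}\|w\|^2\big).
\]
Adding \eqref{diskpart} and using $E>E'$, we obtain \eqref{claim}.
\end{proof}

\end{document}
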